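\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist{nosep}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}_N}
\newcommand{\Var}{\operatorname{Var}_N}

\title{A Short Proof of the Mixing Time Estimate for Finite State Mean-Field Interacting Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of a theorem of Yasodharan and Sundaresan: by time $\exp\{N(\Lambda+\delta)\}$, the law of the empirical measure of a finite state mean-field system of $N$ particles is doubly exponentially close to its invariant measure. Here $\Lambda$ is a constant of Freidlin--Wentzell type and $\delta>0$ is arbitrary. The original proof follows the process through a hierarchy of cycles and needs exit time estimates at every level. Under the same hypotheses, we use only the large deviation principle at a fixed time. Stationarity balances the probability fluxes between the limit sets, this balance turns $\Lambda$ into a barrier height, and a path argument then gives a Poincar\'e inequality. The sharpness of $\Lambda$ and the asymptotics of the second largest eigenvalue follow in a few more lines.
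\end{abstract}

\section{Introduction}
In this paper, we revisit the convergence to equilibrium of mean-field particle systems with jumps. When the limiting dynamics has several attractors, such a system is metastable, and its mixing time can be exponential in the number of particles. Yasodharan and Sundaresan~\cite{YS} identified the exponent without assuming reversibility. Our aim is to prove their theorem by a direct argument. We begin with the model.

\subsection{The setting}
Let $(\Z,\E)$ be a directed graph with $d\geq2$ vertices. Write $M$ for the set of probability measures on $\Z$, with the distance $|\nu-\xi|=\frac12\sum_z|\nu(z)-\xi(z)|$. Write $M^N\subset M$ for the set of empirical measures of $N$ points, so that $|M^N|\leq(N+1)^d$. Each of $N$ particles occupies a vertex and jumps along an edge $(z,z')\in\E$ at rate $\lambda_{z,z'}(\mu_N(t))$, where $\mu_N(t)$ is the current empirical measure of the particles. The assumptions are those of~\cite{YS}:
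\begin{enumerate}[label=(A\arabic*)]
\item The graph $(\Z,\E)$ is strongly connected.\label{A1}
\item The rates $\lambda_{z,z'}$, $(z,z')\in\E$, are Lipschitz functions on $M$ with values in $[c,C]$, where $0<c\leq 1$ and $C<\infty$.\label{A2}
\end{enumerate}
The process $\mu_N$ is an irreducible Markov chain on $M^N$ with generator
\[
L^Nf(\xi)=N\sum_{(z,z')\in\E}\xi(z)\lambda_{z,z'}(\xi)\Big[f\Big(\xi+\frac{\delta_{z'}-\delta_z}{N}\Big)-f(\xi)\Big].
\]
Its total jump rate is at most $CdN$. We denote its transition probabilities by $P_t(\nu,\xi)$, its invariant probability measure by $\wp_N$, and expectation from the initial state $\nu$ by $E_\nu$. The large-$N$ limit is the McKean--Vlasov equation
\begin{equation}\label{eq:MV}
\dot\mu_t=\sum_{(z,z')\in\E}\mu_t(z)\lambda_{z,z'}(\mu_t)(\delta_{z'}-\delta_z),
\end{equation}
whose flow on $M$ we denote by $\phi_t$. As in~\cite{YS}, we assume throughout that its $\omega$-limit sets lie in finitely many compact sets $K_1,\dots,K_l$ satisfying condition~\ref{B1} of Section~\ref{sec:large-time}.

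\subsection{Main results}
\subsubsection{Convergence to the invariant measure}
The main result is~\cite[Theorem~1.1]{YS}. The constant $\Lambda$ is the same as there, and its definition is recalled in~\eqref{eq:Lambda}.

\begin{theorem}\label{thm:main}
Let $0<\varepsilon<\delta$ and $T=\exp\{N(\Lambda+\delta)\}$. There exists $N_0$ such that, for every $N\geq N_0$ and every bounded measurable function $f$ on $M$,
\[
\sup_{\nu\in M^N}\big|E_\nu f(\mu_N(T))-\langle f,\wp_N\rangle\big|\leq\|f\|_\infty\exp\{-\exp(N\varepsilon)\}.
\]
\end{theorem}

The proof in~\cite{YS} adapts the work of Hwang and Sheu~\cite{HS90} on small noise diffusions, which builds on Freidlin and Wentzell~\cite[Chapter~6]{FW}. It estimates the transitions of an embedded chain, constructs the hierarchy of cycles, and controls the time and place of exit from each cycle. An induction through the hierarchy, together with combinatorial results from the appendix of~\cite{HS90}, then yields a Doeblin condition. The theorem was extended to multiclass systems by Dawson, Sid-Ali and Zhao~\cite{DSZ}, and cycles also underlie Banerjee's recent study of mean-field diffusions~\cite{Ban}. Our proof needs none of these steps, nor the large deviation principle for $\wp_N$.

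The same argument shows that a positive $\Lambda$ cannot be lowered, which is the content of~\cite[Theorem~1.2]{YS}. Let $K_{i_0}$ be a most stable set, as defined after~\eqref{eq:Lambda}, and let $[K]_\rho$ denote the open $\rho$-neighbourhood of $K$.

\begin{theorem}\label{thm:converse}
Suppose that $0<\beta<\delta<\Lambda$, and let $T=\exp\{N(\Lambda-\delta)\}$. There exist $\nu_0\in M$, $\rho>0$ and $N_0$ such that $P_T(\nu,[K_{i_0}]_\rho)\leq e^{-N\beta}$ for all $N\geq N_0$ and all $\nu\in M^N$ with $|\nu-\nu_0|<\rho$.
\end{theorem}

\subsubsection{Asymptotics of the second largest eigenvalue}
Let $\Var(f)$ be the variance of $f$ under $\wp_N$, and put
\[
\D(f)\coloneqq-\langle fL^Nf,\wp_N\rangle,\qquad
\lambda_2^N\coloneqq\min\{\D(f):\Var(f)=1\}.
\]
Thus $-\lambda_2^N$ is the second largest eigenvalue of the symmetric part of $L^N$ in $L^2(\wp_N)$.

\begin{theorem}\label{thm:gap}
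$\displaystyle\lim_{N\to\infty}\frac1N\log\lambda_2^N=-\Lambda$.
\end{theorem}

For reversible $\mu_N$ this is~\cite[Theorem~1.3]{YS}, where it is deduced from the mixing estimate. We argue in the opposite direction: we bound $\lambda_2^N$ from below, with or without reversibility, and obtain Theorem~\ref{thm:main} from that bound. We do not treat the remaining result of~\cite{YS}, on the addition of particles over time.

\subsection{Key ingredients for the proofs}
The only result that we import is the large deviation principle at a fixed time, Theorem~\ref{thm:ldp}. Suppose that $\wp_N$ has mass about $e^{-Ns_i}$ near $K_i$. Give a passage from $K_i$ to $K_j$ the \emph{height} $s_i$ plus its cost. The proof has three steps.
\begin{enumerate}[label=(\roman*)]
\item A stationary process crosses a cut equally often in the two directions. Hence the lowest passage out of any family of the sets $K_i$ has the same height as the lowest passage into it.
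\item Because of this balance, a greedy algorithm solves the minimisation problems that define $\Lambda$, and shows that $\Lambda$ is a barrier height.
\item Following the lowest barriers gives $\lambda_2^N\geq e^{-N\Lambda-o(N)}$. We sum over all pairs of states, which is harmless because $|M^N|$ is polynomial in $N$.
\end{enumerate}

Each step has precedents. The balance in (i) is the max balance of Puhalskii~\cite{Puh}, who used it to identify the rate function of the invariant measure. We prove the case we need by a short colouring argument. The algorithm in (ii) is Prim's~\cite{Prim}. For chains on a fixed finite set, the symmetry of barrier heights and their relation to Freidlin--Wentzell graphs are known from the theory of simulated annealing; see Chiang and Chow~\cite{CC}, Trouv\'e~\cite{Tro} and Catoni~\cite{Cat}. Step (iii) is the path method of Holley and Stroock~\cite{HoS}. The use of the symmetrised Dirichlet form for non-reversible chains appears in Fill~\cite{Fill} and, in the low temperature setting, in Miclo~\cite{Mic}. Our contribution is to combine these ideas so that Theorem~\ref{thm:main} follows from fixed-time estimates alone.

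\subsection{Outline of the paper}
Section~\ref{sec:finite} states the large deviation principle and an elementary bound for short moves. Section~\ref{sec:large-time} carries out the three steps and proves Theorem~\ref{thm:main}. Section~\ref{sec:sharp}, which is not needed for that proof, establishes Theorems~\ref{thm:converse} and~\ref{thm:gap}.

\section{Preliminaries: Large deviations at a fixed time}\label{sec:finite}
The cost of an absolutely continuous path $\mu:[0,T]\to M$ is
\[
S_{[0,T]}(\mu)\coloneqq\int_0^T\sup_{\alpha\in\mathbb R^{\Z}}\Big\{\sum_z\alpha(z)\dot\mu_t(z)-\sum_{(z,z')\in\E}\big(e^{\alpha(z')-\alpha(z)}-1\big)\mu_t(z)\lambda_{z,z'}(\mu_t)\Big\}\,dt,
\]
and all other paths have infinite cost. The expression in braces is concave in $\alpha$ and vanishes at $\alpha=0$. Its gradient there is the difference of the two sides of~\eqref{eq:MV}. So the cost is nonnegative, and it is zero exactly for solutions of~\eqref{eq:MV}. Let $S_T(\xi|\nu)$ be the infimum of the costs of paths from $\nu$ to $\xi$ in time $T$. The following theorem is due to Borkar and Sundaresan~\cite[Theorem~3.3]{BS}, who extended work of L\'eonard~\cite{Leo}.

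\begin{theorem}\label{thm:ldp}
Fix $t>0$, and let $\nu_N\in M^N$ converge to $\nu$. The measures $P_t(\nu_N,\cdot)$ satisfy the large deviation principle on $M$ with speed $N$ and good rate function $S_t(\cdot|\nu)$. The infimum defining $S_t(\xi|\nu)$ is attained.
\end{theorem}

In particular, $S_t(\xi|\nu)=0$ if and only if $\xi=\phi_t(\nu)$. The theorem also applies along subsequences, since a convergent subsequence of initial states can be completed to a convergent sequence. The next lemma lets us pass from neighbourhoods to single states.

\begin{lemma}\label{lem:short}
For $0<\eta\leq1$, let $\omega(\eta)\coloneqq Cd\eta+d\eta\log(d/(c\eta))$, so that $\omega(\eta)\to0$ as $\eta\to0$. If $\nu,\xi\in M^N$ and $|\nu-\xi|\leq\eta$, then $P_\eta(\nu,\xi)\geq e^{-N\omega(\eta)}$.
\end{lemma}
\begin{proof}
We can turn $\nu$ into $\xi$ by relocating at most $N\eta$ particles. By~\ref{A1}, each of them has a route of at most $d$ edges to its destination. Consider the event that, during $[0,\eta]$, these particles follow their routes and no other jump occurs. Every prescribed jump has rate at least $c$, and the total rate is at most $CdN$. Integrating over the jump times, the event has probability at least $e^{-CdN\eta}$ times a factor $(c\eta)^k/k!\geq(c\eta/d)^d$ for each route of length $k$.
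\end{proof}

The case $\eta=1$ covers all pairs of states. Since $\wp_N$ is invariant, it gives
\begin{equation}\label{eq:minmass}
\wp_N(\xi)\geq e^{-N\omega(1)},\qquad\xi\in M^N.
\end{equation}

\section{Large time behaviour}\label{sec:large-time}
The quasipotential is $V(\nu,\xi)\coloneqq\inf_{t>0}S_t(\xi|\nu)$. Concatenating paths shows that it satisfies the triangle inequality. Write $\nu\sim\xi$ if $V(\nu,\xi)=V(\xi,\nu)=0$, and let $L=\{1,\dots,l\}$. The hypothesis of~\cite{YS} on the limiting dynamics is the following.
\begin{enumerate}[label=(B\arabic*)]
\item There are nonempty compact sets $K_i$, $i\in L$, such that, for $\nu\in K_i$ and $\xi\in K_j$, we have $\nu\sim\xi$ if and only if $i=j$. Each $\omega$-limit set of~\eqref{eq:MV} is contained in some $K_i$.\label{B1}
\end{enumerate}
The sets $K_i$ are therefore disjoint, and $V$ takes a constant value $V_{ij}$ on $K_i\times K_j$. For $i\neq j$, let $\tilde V_{ij}\in[V_{ij},\infty]$ be the infimum of the costs of paths from $K_i$ to $K_j$ that meet no other $K_k$.

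For nonempty $W\subset L$, a \emph{$W$-graph} is a set of arrows $i\to j$ on $L$ that has no cycles, with one arrow out of each $i\notin W$ and none out of $W$. Let $w(W)$ be the minimum of $\sum_{(i\to j)\in g}\tilde V_{ij}$ over all $W$-graphs $g$. Then
\begin{equation}\label{eq:Lambda}
\Lambda\coloneqq\min_{i}w(\{i\})-\min_{i\neq j}w(\{i,j\}),
\end{equation}
with the convention $\Lambda=0$ if $l=1$. A set $K_{i_0}$ is \emph{most stable} if $i_0$ minimises $w(\{i\})$.

Fix points $a_i\in K_i$, and states $a_i^N\in M^N$ with $a_i^N\to a_i$. We write $u\lesssim v$ to mean $u\leq e^{o(N)}v$, where the $o(N)$ is uniform in the states $\nu,\xi\in M^N$ and the function $f$ that appear. Polynomial factors in $N$ are absorbed by this notation.

\subsection{Preliminary results}
We record two routine consequences of Section~\ref{sec:finite}. Related estimates can be found in~\cite{DRW} and~\cite[Chapter~6]{FW}.

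\begin{lemma}\label{lem:points}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V$ is finite and continuous. For every $\nu\in M$ there is an $i$ with $V(\nu,a_i)=0$.
\item Let $\nu_N,\xi_N\in M^N$ converge to $\nu,\xi$, and let $\varepsilon>0$. There is a $t>0$ such that $P_t(\nu_N,\xi_N)\geq e^{-N(V(\nu,\xi)+\varepsilon)}$ for all large $N$.
\item For each fixed $t>0$,
\begin{equation}\label{eq:uniform}
P_t(\nu,\xi)\lesssim e^{-NV(\nu,\xi)}\qquad\text{and}\qquad\wp_N(\nu)\lesssim e^{NV(\nu,\xi)}\wp_N(\xi).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu_N\to\nu$ and $\xi_N\to\xi$. The upper bound of Theorem~\ref{thm:ldp}, applied to shrinking closed balls around $\xi$, gives
\begin{equation}\label{eq:upper}
\limsup_N\tfrac1N\log P_t(\nu_N,\xi_N)\leq-S_t(\xi|\nu)\leq-V(\nu,\xi).
\end{equation}

(i) Comparing~\eqref{eq:upper} with Lemma~\ref{lem:short}, we get $V\leq\omega(1)$ everywhere, and $V(\nu,\xi)\leq\omega(\eta)$ if $|\nu-\xi|<\eta$. Continuity follows from the triangle inequality. Moreover, $V(\nu,\phi_t(\nu))=0$ for all $t>0$, and $\phi_t(\nu)$ has a limit point in some $K_i$. Hence $V(\nu,a_i)=0$.

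(ii) Choose $u$ with $S_u(\xi|\nu)<V(\nu,\xi)+\varepsilon/2$, and $\eta$ with $\omega(\eta)<\varepsilon/2$. For large $N$, the lower bound of Theorem~\ref{thm:ldp} shows that the process started at $\nu_N$ is within $\eta/2$ of $\xi$ at time $u$ with probability at least $e^{-N(V(\nu,\xi)+\varepsilon/2)}$. Lemma~\ref{lem:short} then takes it to $\xi_N$ at time $t=u+\eta$.

(iii) Since $M$ is compact and $V$ is continuous, it suffices to check the bounds along convergent sequences of states: take the worst pair for each $N$ and pass to a subsequence. The first bound is then~\eqref{eq:upper}. The second follows from (ii) and $\wp_N(\xi)\geq\wp_N(\nu)P_t(\nu,\xi)$.
\end{proof}

\begin{lemma}\label{lem:return}
Let $\gamma$ be an open set containing all the $K_i$, and let $t,R>0$. There is an integer $m$ such that, for large $N$ and every initial state, the probability that $\mu_N(kt)\notin\gamma$ for all $1\leq k\leq m$ is at most $e^{-NR}$.
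\end{lemma}
\begin{proof}
By~\ref{B1}, the open sets $\phi_{kt}^{-1}(\gamma)$, $k\geq1$, cover $M$. By compactness, those with $k\leq m_0$ already do, for some $m_0$. Let $p_N$ be the largest probability, over initial states, of missing $\gamma$ at the times $t,2t,\dots,m_0t$, and let $\nu_N$ attain it. Pass to a subsequence that realises $\limsup\frac1N\log p_N$ and along which $\nu_N\to\nu$. Choose $k\leq m_0$ with $\phi_{kt}(\nu)\in\gamma$. Then $p_N\leq P_{kt}(\nu_N,\gamma^c)$, and $S_{kt}(\cdot|\nu)$ has a positive infimum on the compact set $\gamma^c$. So $\limsup\frac1N\log p_N<0$. By the Markov property, a large multiple of $m_0$ serves as $m$.
\end{proof}

\subsection{Balance of the stationary fluxes}
By~\eqref{eq:minmass}, every subsequence has a further subsequence along which the limits
\[
s_i\coloneqq-\lim_N\tfrac1N\log\wp_N(a_i^N)\in[0,\infty),\qquad i\in L,
\]
exist. We work along such a subsequence until Proposition~\ref{prop:barrier} shows that this is unnecessary. The second bound in~\eqref{eq:uniform} gives
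\begin{equation}\label{eq:s}
s_j\leq s_i+V_{ij},\qquad\wp_N(\nu)\lesssim e^{-N(s_i-V(\nu,a_i))}.
\end{equation}
By Lemma~\ref{lem:points}(i), every state thus has mass $\lesssim e^{-N\min_is_i}$. There are polynomially many states, so $\min_is_i=0$.

Define the \emph{height} of the arrow $i\to j$ to be $s_i+\tilde V_{ij}$. For $\emptyset\neq A\subsetneq L$, let $h(A)$ be the least height of an arrow leaving $A$. We claim that
\begin{equation}\label{eq:cut}
h(A)=\min_{i\in A,\,j\notin A}(s_i+V_{ij})<\infty.
\end{equation}
The inequality $\geq$ is clear. For the reverse, take a path of finite cost from $K_i$ to $K_j$, where $i\in A$ and $j\notin A$. Consider its first visit to a set $K_{k'}$ with $k'\notin A$, and its last visit before that to a set $K_k$ with $k\in A$. Between these visits it meets no other such set, so its cost is at least $V_{ik}+\tilde V_{kk'}$. By~\eqref{eq:s}, $s_i+V_{ik}+\tilde V_{kk'}\geq s_k+\tilde V_{kk'}\geq h(A)$. This proves~\eqref{eq:cut}.

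Given $\varepsilon>0$, choose $\rho>0$ so small that the sets $\gamma_i\coloneqq[K_i]_\rho$ are disjoint and $V\leq\varepsilon$ on each $\gamma_i\times\gamma_i$. Put $\gamma_A=\bigcup_{i\in A}\gamma_i$ and $\gamma=\gamma_L$. Given $t>0$, start $\mu_N$ from $\wp_N$ and let $Y_k\coloneqq\mu_N(kt)$. For large $N$, this finite irreducible chain visits $\gamma$ infinitely often. Colour the time $k$ by setting $\chi_k=1$ if the first of $Y_k,Y_{k+1},\dots$ to lie in $\gamma$ lies in $\gamma_A$, and $\chi_k=0$ otherwise. The flux out of $A$ is
\[
F_N(A)\coloneqq\mathbb P(\chi_0=1,\ \chi_1=0).
\]
The sequence $(\chi_k)$ is stationary, so $F_N(A)=\mathbb P(\chi_0=0,\ \chi_1=1)=F_N(A^c)$, where $A^c=L\setminus A$.

\begin{lemma}\label{lem:balance}
For every $\varepsilon$, $\rho$ and $t$ as above, $F_N(A)\lesssim e^{-N(h(A)-3\varepsilon)}$. Moreover, $h(A)=h(A^c)$.
\end{lemma}
\begin{proof}
The colour can change from time $0$ to time $1$ only if $Y_0\in\gamma$. So $F_N(A)$ is the probability that $Y_0\in\gamma_A$ and that the next visit to $\gamma$ is in $\gamma_{A^c}$. By Lemma~\ref{lem:return}, there is a fixed $m$ such that, for large $N$,
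\[
F_N(A)\leq e^{-Nh(A)}+\sum_{k=1}^m\ \sum_{\nu\in\gamma_A\cap M^N}\ \sum_{\xi\in\gamma_{A^c}\cap M^N}\wp_N(\nu)P_{kt}(\nu,\xi).
\]
For $\nu\in\gamma_i$ and $\xi\in\gamma_j$, we have $\wp_N(\nu)\lesssim e^{-N(s_i-\varepsilon)}$ by~\eqref{eq:s}, and $P_{kt}(\nu,\xi)\lesssim e^{-N(V_{ij}-2\varepsilon)}$ by~\eqref{eq:uniform}. The sum has polynomially many terms, so the first assertion follows from~\eqref{eq:cut}.

Now let $i\in A$ and $j\notin A$ attain the minimum in~\eqref{eq:cut}. Take the $t$ given by Lemma~\ref{lem:points}(ii) for the sequences $a_i^N$ and $a_j^N$. Then
\[
e^{-N(h(A)+\varepsilon)}\lesssim\wp_N(a_i^N)P_t(a_i^N,a_j^N)\leq F_N(A)=F_N(A^c)\lesssim e^{-N(h(A^c)-3\varepsilon)}.
\]
Since $\varepsilon$ is arbitrary, $h(A^c)\leq h(A)$. Exchanging $A$ and $A^c$ gives equality.
\end{proof}

\subsection{The constant \texorpdfstring{$\Lambda$}{Lambda} as a barrier height}
For $i\neq j$, let $H(i,j)$ be the least $u$ such that some sequence of arrows of height at most $u$ leads from $i$ to $j$. It is finite because every $h(A)$ is finite.

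\begin{proposition}\label{prop:barrier}
We have $s_i=w(\{i\})-\min_kw(\{k\})$, so the limits defining $s_i$ exist along the full sequence. If $l\geq2$, then $H$ is symmetric and
\begin{equation}\label{eq:barrier}
\Lambda=\max_{i\neq j}\,\{H(i,j)-s_i-s_j\}\geq0.
\end{equation}
\end{proposition}
\begin{proof}
The case $l=1$ is trivial, so let $l\geq2$. Fix $u\geq0$, and call an arrow \emph{low} if its height is at most $u$ and \emph{high} otherwise. No low arrow leaves the set of indices that can be reached from $j$ by low arrows ($j$ included). By Lemma~\ref{lem:balance}, none enters it either. Reachability by low arrows is therefore an equivalence relation, and $H$ is symmetric. Let $n(u)$ be the number of classes, and let $n_W(u)$ be the number of classes disjoint from $W$.

A $W$-graph leads every index to $W$. It must therefore contain an arrow leaving each class disjoint from $W$, and such an arrow is high. So it has at least $n_W(u)$ high arrows.

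One $W$-graph attains this bound for all $u$ at once. Start with $A=W$. While $A\neq L$, select an arrow $i\to j$ of least height with $i\notin A$ and $j\in A$, and add $i$ to $A$. The selected arrows form a $W$-graph. If a selected arrow is high, then no low arrow enters the current set $A$, so the class of $i$ is disjoint from $A$. Thus that class is disjoint from $W$, and $i$ is its first member to be added. Hence at most $n_W(u)$ selected arrows are high.

The total height of a $W$-graph $g$ is $\sum_{(i\to j)\in g}\tilde V_{ij}+\sum_{i\notin W}s_i$. It is also the integral over $u\geq0$ of the number of high arrows of $g$. Minimising over $g$, we obtain
\[
w(W)+\sum_{i\notin W}s_i=\int_0^\infty n_W(u)\,du.
\]
Now $n_{\{i\}}(u)=n(u)-1$ and $n_{\{i,j\}}(u)=n(u)-1-1_{\{u<H(i,j)\}}$. With $\kappa\coloneqq\int_0^\infty(n(u)-1)\,du-\sum_ks_k$, this gives
\[
w(\{i\})=\kappa+s_i,\qquad w(\{i,j\})=\kappa+s_i+s_j-H(i,j).
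\]
Both formulas in the proposition follow, since $\min_is_i=0$. Finally, $H(i,j)\geq s_i$, so a pair with $s_j=0$ shows that $\Lambda\geq0$.
\end{proof}

\subsection{Convergence to the invariant measure}
We first bound the increments of a function by its Dirichlet form.

\begin{lemma}\label{lem:increment}
We have $\wp_N(\nu)\,(f(\nu)-f(\xi))^2\lesssim e^{NV(\nu,\xi)}\,\D(f)$.
\end{lemma}
\begin{proof}
Put $r=CdN$. Then $I+L^N/r$ is a stochastic matrix that preserves $\wp_N$. Let $(U_k)$ be the corresponding stationary chain. Expanding the square gives
\begin{equation}\label{eq:onestep}
\mathbb E\,(f(U_1)-f(U_0))^2=2\D(f)/r.
\end{equation}
By the Cauchy--Schwarz inequality, $\mathbb E\,(f(U_k)-f(U_0))^2\leq2k^2\D(f)/r$. The stationary pair $(\mu_N(0),\mu_N(t))$ has the law of $(U_0,U_J)$, where $J$ is an independent Poisson variable of mean $rt$. Since $\mathbb EJ^2=rt+r^2t^2$,
\[
\wp_N(\nu)P_t(\nu,\xi)\,(f(\nu)-f(\xi))^2\leq2(t+rt^2)\,\D(f).
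\]
As in Lemma~\ref{lem:points}(iii), it suffices to check the assertion along convergent sequences of states. There it follows from this inequality and Lemma~\ref{lem:points}(ii).
\end{proof}

\begin{proposition}\label{prop:poincare}
We have $\Var(f)\lesssim e^{N\Lambda}\D(f)$. Equivalently, $\lambda_2^N\geq e^{-N\Lambda-o(N)}$.
\end{proposition}
\begin{proof}
Given $\nu,\xi\in M^N$, choose $i$ and $j$ with $V(\nu,a_i)=V(\xi,a_j)=0$. We join $\nu$ to $\xi$ through $a_i^N$ and $a_j^N$. For the two end steps, Lemma~\ref{lem:increment} gives
\[
\wp_N(\nu)\,(f(\nu)-f(a_i^N))^2\lesssim\D(f),\qquad\wp_N(\xi)\,(f(\xi)-f(a_j^N))^2\lesssim\D(f).
\]
If $i\neq j$, go from $i$ to $j$ by fewer than $l$ arrows, each of height at most $H(i,j)$. For each such arrow $k\to k'$, the same lemma gives
\[
(f(a_k^N)-f(a_{k'}^N))^2\lesssim e^{N(s_k+V_{kk'})}\D(f)\leq e^{NH(i,j)}\D(f).
\]
By~\eqref{eq:s} and~\eqref{eq:barrier}, $\wp_N(\nu)\wp_N(\xi)\,e^{NH(i,j)}\lesssim e^{N(H(i,j)-s_i-s_j)}\leq e^{N\Lambda}$. There are at most $l+1$ steps in all, and $\Lambda\geq0$, so
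\[
\wp_N(\nu)\wp_N(\xi)\,(f(\nu)-f(\xi))^2\lesssim e^{N\Lambda}\D(f).
\]
The left side, summed over the polynomially many pairs $(\nu,\xi)$, equals $2\Var(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_t(\nu)\coloneqq E_\nu f(\mu_N(t))$. Then $\partial_tf_t=L^Nf_t$ and $\langle f_t,\wp_N\rangle=\langle f,\wp_N\rangle$. Hence, whether or not $\mu_N$ is reversible,
\[
\frac{d}{dt}\Var(f_t)=-2\D(f_t)\leq-2\lambda_2^N\Var(f_t).
\]
So $\Var(f_T)\leq e^{-2\lambda_2^NT}\|f\|_\infty^2$. Together with~\eqref{eq:minmass}, this gives, for all $\nu\in M^N$ and $T>0$,
\begin{equation}\label{eq:decay}
|f_T(\nu)-\langle f,\wp_N\rangle|\leq\Big(\frac{\Var(f_T)}{\wp_N(\nu)}\Big)^{1/2}\leq\|f\|_\infty\exp\{N\omega(1)/2-\lambda_2^NT\}.
\end{equation}
For $T=e^{N(\Lambda+\delta)}$, Proposition~\ref{prop:poincare} gives $\lambda_2^NT\geq e^{N\delta-o(N)}$. As $\varepsilon<\delta$, this exceeds $N\omega(1)/2+e^{N\varepsilon}$ for large $N$.
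\end{proof}

\section{Sharpness and the second largest eigenvalue}\label{sec:sharp}
The flux estimate of Lemma~\ref{lem:balance} also shows that the process is slow to cross the barrier in~\eqref{eq:barrier}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $i\neq j$ attain the maximum in~\eqref{eq:barrier}. Let $A$ consist of $i$ and all $k\neq i$ with $H(i,k)<H(i,j)$. Since $H$ is symmetric, $A$ is disjoint from the set defined in the same way from $j$. Exchanging $i$ and $j$ if necessary, we may assume that $i_0\notin A$. By construction, $h(A)\geq H(i,j)\geq\Lambda+s_i$.

Take $\nu_0=a_i$ and $0<\varepsilon<(\delta-\beta)/5$. Choose $\rho$ as in Lemma~\ref{lem:balance}, and set $t=\varepsilon/(Cd)$ and $n=\lceil T/t\rceil$. Given the past, the process makes no jump between the times $T$ and $nt$ with probability at least $e^{-N\varepsilon}$. Hence, for $\nu\in\gamma_i\cap M^N$,
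\[
e^{-N\varepsilon}\,\wp_N(\nu)P_T(\nu,\gamma_{i_0})\leq\mathbb P(\chi_0=1,\ \chi_n=0)\leq nF_N(A)\lesssim e^{-N(s_i+\delta-3\varepsilon)}.
\]
By~\eqref{eq:uniform}, $e^{-N(s_i+\varepsilon)}\lesssim\wp_N(\nu)$. Therefore $P_T(\nu,\gamma_{i_0})\lesssim e^{-N(\delta-5\varepsilon)}$, and $\delta-5\varepsilon>\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The lower bound is Proposition~\ref{prop:poincare}. By~\eqref{eq:onestep}, $\lambda_2^N\leq2CdN$, which gives the upper bound if $\Lambda=0$. If $\Lambda>0$, let $0<\beta<\delta<\Lambda$, and take $T$, $\rho$ and $\nu$ as in Theorem~\ref{thm:converse}. Let $f$ be the indicator of $[K_{i_0}]_\rho$. Then $f_T(\nu)\leq e^{-N\beta}$, whereas $\langle f,\wp_N\rangle\geq e^{-o(N)}$ because $s_{i_0}=0$. So~\eqref{eq:decay} forces $\lambda_2^NT=O(N)$, and hence $\limsup\frac1N\log\lambda_2^N\leq-\Lambda+\delta$. Let $\delta\to0$.
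\end{proof}

\end{document}
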